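\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\se}{\mathsf{e}}

\begin{document}
\title[H\"ormander's theorem under a dimension condition]{H\"ormander's theorem for rough differential equations under a dimension condition on the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Density theorems for stochastic differential equations usually rest on a Gaussian, Markovian or product structure of the noise. We show that the Hausdorff dimension of one-time marginals can take its place. Let the driving signal be the sum of an arbitrary random rough path, possibly zero, and a smooth process. Suppose that, given the rough part, sufficiently many derivatives of the smooth part at a single time have a joint law of nearly full dimension. Under H\"ormander's condition every solution, adapted or not, then has a density at almost every time. For smooth noise with independent components it is enough that each component has large dimension; its law may be singular and generated by a deterministic flow. In particular, every stationary solution has a density.
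\end{abstract}

\maketitle

\section{Introduction}

The solution of a randomly forced differential equation can only have a density if the vector fields spread the noise in all directions, and if there is enough noise to be spread. The first requirement has been understood since H\"ormander's work on hypoelliptic operators \cite{Ho}. For vector fields $V_0,\dots,V_d$ on $\R^e$ the relevant condition is
\begin{equation*}
(H):\quad V_1,\dots,V_d\text{ and the iterated brackets of }V_0,\dots,V_d\text{ span }\R^e .
\end{equation*}
The second requirement does not arise for Brownian noise. It became a question once Malliavin's proof \cite{Ma} had separated H\"ormander's theorem from the Markov property, and Lyons' theory \cite{L98} had given a meaning to
\begin{equation}\label{RDE}
dY=V(Y)\,dX+V_0(Y)\,dt,\qquad V=(V_1,\dots,V_d),
\end{equation}
as a \emph{rough differential equation} (RDE) for very general signals $X$.

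Cass, Friz and Victoir \cite{CFV} brought the two theories together and obtained densities for elliptic equations driven by non-degenerate Gaussian processes. Under condition (H), fractional Brownian motion was treated in \cite{BH, HP}, existence of a density for a class of Gaussian signals in \cite{CF}, and smoothness in \cite{CHLT}, using the moment bounds of \cite{CLL}. There are also results for Markovian rough paths \cite{CO, Ya}, for processes in a Wiener chaos \cite{LNN}, for analytic equations driven by series with independent, absolutely continuous coefficients \cite{AKSS}, and for anticipating initial data which are smooth in the sense of Malliavin \cite{CFN}.

All these arguments use a structure of the law of $X$ on path space: a differential calculus, a generator, or a product decomposition. Many signals have none of these. Examples are the output of a chaotic flow started from a singular invariant measure and, more generally, the stationary ``real noise'' of random dynamical systems \cite{Ar}. We know of no version of H\"ormander's theorem which applies to such signals.

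We prove here that no such structure is needed. For an integer $N$ we make the following assumptions.

\begin{itemize}
\item The vector fields are smooth and satisfy (H) with brackets of length at most $r$.

\item The signal is a sum $X=x+h$. Here $x$ lifts to a geometric $\alpha$-H\"older rough path and has any law; $x=0$ is allowed. The process $h$ has $C^{N+1}$ paths.

\item For almost every single time $t$, the conditional law of $(h'(t),\dots,h^{(N)}(t))$, given the lift of $x$, has a density on $\R^{dN}$, or merely has Hausdorff dimension greater than $dN-1$.
\end{itemize}

If $N$ is large enough in terms of $d,e,r,\alpha$ and $\ell$, then \emph{for every solution $Y$ of \eqref{RDE}, the vector $(Y_{t_1},\dots,Y_{t_\ell})$ has a density for almost all $(t_1,\dots,t_\ell)$.} This is Theorem \ref{ThmMain}. Nothing is assumed about the dependence between different times, and $Y_0$ may be any measurable function of the entire signal. For a stationary solution the words ``almost all'' can be dropped when $\ell=1$.

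For smooth noise with independent components, Theorem \ref{ThmDim} replaces the third assumption by a plain measure of size: for each component, some finite set of derivatives at time $t$ has a joint law of dimension at least $N$. This covers chaotic forcing of large dimension, and polynomials with Cantor distributed coefficients. The results are new for Gaussian signals as well. With stationary increments, for instance, we only need $N$ points in the spectrum, so the signal may be degenerate in the sense of \cite{CFV}.

Since the initial value is arbitrary, the problem is of Kakeya type. Besicovitch sets show that $N=1$ is not enough even for $dY=dh$. On the other hand, Bourgain \cite{Bo} and Marstrand \cite{Mar} proved that a union of circles has positive area if the set of centres does; see Zahl \cite{Za} for general families of plane curves. The closest earlier results are projection theorems. Ledrappier and Lindenstrauss \cite{LL} showed that an invariant measure of dimension greater than two for the geodesic flow of a surface projects to an absolutely continuous measure. The restricted projection theorems of Gan, Guo and Wang \cite{GGW} and of Jeon and Oh \cite{JO} can be read as sharp statements about a \emph{linear} equation driven by a scalar signal from a \emph{finite-dimensional} family. Theorem \ref{ThmDim} uses \cite{GGW}. Theorem \ref{ThmMain} uses only standard facts about RDEs.

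The proof has two steps. In Section 3 we show that the It\^o map, restricted to polynomial perturbations of high degree, sends smooth measures to measures with differentiable densities, in spite of its critical points. We lift to a nilpotent group as in Rothschild and Stein \cite{RS}. There, a non-zero bracket produces a higher derivative of large rank, and we exploit it by Weyl differencing, as Birch \cite{Bi} did for forms in many variables. No Malliavin matrix appears. In Section 4 we deduce that a polynomial signal is very unlikely to steer the solution through a thin set at many separated times. The bound survives a union over all starting points, in the manner of Davie \cite{Da}, and a change from Lebesgue measure to any law of bounded codimension.

We obtain no useful value of $N$, and rough signals without a smooth random part are not covered. Under the assumptions above there can be exceptional times. The paper ends with a remark on smoothness, where we show that Section 3 gives $C^\infty$ densities at \emph{all} times for bounded random series, with no lower bound on the size of their terms (Theorem \ref{ThmSmooth}).

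\section{Preliminaries on RDEs and nilpotent groups}

\subsection{Rough differential equations}\label{SecRDE}

Time runs over $[0,1]$, and $|A|$ is the Lebesgue measure of a set $A$. We fix $\alpha\in(0,1/2]$. By a rough path we mean a geometric $\alpha$-H\"older rough path $\bx$ over $\R^d$, with homogeneous norm $\|\bx\|$; these form a Polish space. Unless stated otherwise, $V_0,\dots,V_d$ are bounded together with all their derivatives. For an absolutely continuous path $h$, let $U^h_{t\leftarrow s}$ be the flow of
\begin{equation}\label{flow}
dy=V(y)\,(d\bx+dh)+V_0(y)\,dt ,
\end{equation}
with $s,t$ in either order. If $h$ is Lipschitz, \eqref{flow} is the RDE driven by the translated rough path $T_h\bx$, whose norm is bounded in terms of $\|\bx\|$ and $\sup|h'|$.

We use the following standard fact \cite[Chapters 10--12]{FV}. If $h=h_0+\sum_{i=1}^n\theta_ih_i$, then $(y,\theta)\mapsto U^h_{t\leftarrow s}(y)$ is smooth. Its derivatives are continuous in $\bx$, and for bounded $\theta$ they are bounded in terms of the vector fields, $\|\bx\|$ and the total variations of the $h_i$. The same holds if the vector fields depend smoothly on further parameters. (One treats the parameters as constant components of the solution and the $h_i$ as additional components of the signal.) In particular, for bounded $\|\bx\|$, $h'$ and $g'$,
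\begin{equation}\label{Lip}
\begin{split}
|U^h_{t\leftarrow s}(y)-U^g_{t\leftarrow s}(z)|&\le C\big(|y-z|+\sup\nolimits_{[s,t]}|h'-g'|\big),\\
|U^h_{t\leftarrow s}(y)-y|&\le C|t-s|^\alpha .
\end{split}
\end{equation}

The $m$-jet of a path is $j^m_th=(h'(t),\dots,h^{(m)}(t))$. Let $\cP_n$ be the space of $\R^d$-valued polynomials of degree at most $n$ which vanish at $0$, with a fixed Euclidean norm. The isomorphisms $j^n_t:\cP_n\to\R^{dn}$ and their inverses are bounded uniformly in $t$. The \emph{Taylor polynomial} of $h$ at $t$ in $\cP_n$ is the $P$ with $j^n_tP=j^n_th$.

The following condition is in force throughout, for an open set $\cO\subset\R^e$.

\begin{condition}\label{CondH}
\textbf{H\"ormander's condition of order $r$ on $\cO$:} At every point of $\cO$, the fields $V_1,\dots,V_d$ and the iterated brackets of $V_0,\dots,V_d$ of lengths $2,\dots,r$ span $\R^e$.
\end{condition}

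\subsection{The nilpotent model}

Put $q=\lfloor1/\alpha\rfloor+1$ and $L=qr$. In the free Lie algebra on $\se_0,\dots,\se_d$, give $\se_0$ the weight $q$ and the other generators the weight $1$, and divide out all terms of weight greater than $L$. Let $\fn$ be the ideal generated by $\se_1,\dots,\se_d$, and let $\Delta_\varepsilon$ multiply terms of weight $w$ by $\varepsilon^w$. Put
\begin{equation*}
Z_i(s)=\exp(s\operatorname{ad}\se_0)\,\se_i,\qquad
\fn_1=\operatorname{span}\{(\operatorname{ad}\se_0)^k\se_i:\ k\ge0,\ 1\le i\le d\}.
\end{equation*}
The $Z_i(s)$, with $s$ in any interval, span $\fn_1$. The subalgebra generated by $\fn_1$ is stable under $\operatorname{ad}\se_0$, and so equals $\fn$.

For a $C^1$ path $u$ define $\Sigma_s(u)\in\fn$ by requiring that $g_s=\exp\Sigma_s(u)$ solves
\begin{equation}\label{model}
dg_s=g_s\sum_{i=1}^dZ_i(s)\,du^i_s,\qquad g_0=1 .
\end{equation}
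Equivalently, $g_s\exp(s\se_0)$ is the signature of $(s,u_s)$, truncated at weight $L$. Thus $\Sigma_s$ is a continuous polynomial map on $C^1$.

We identify $\fn$ with a graded subspace of the free Lie algebra. For $A\in\fn$ let $V_A$ be the vector field obtained by substituting $V_i$ for $\se_i$, and put $\Pi_y(A)=\exp(V_A)(y)$. By Condition \ref{CondH}, $\Pi_y$ is a submersion on a ball around $0$, uniformly for $y$ in a compact subset of $\cO$.

Small errors can be absorbed by a submersion. If $\Psi$ is a submersion near a compact set, then for $A$ near that set and small $z$ there is a smooth function $\rho(A,z)$ with
\begin{equation}\label{absorb}
\Psi(A+\rho(A,z))=\Psi(A)+z,\qquad\rho(A,0)=0 .
\end{equation}
This follows from the implicit function theorem if we look for $\rho$ in the range of $D\Psi(A)^T$. If $\Psi$ depends smoothly on parameters, so does $\rho$.

\begin{proposition}\label{PropScale}
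Fix $n,\nu,R$ and a compact set $K\subset\cO$. Let $\|\bx\|\le R$, $y\in K$ and $[t,t+\tau]\subset[0,1]$, where $\tau=\varepsilon^q$ is small. For $u$ in the unit ball of $\cP_n$, let $h$ be a path with $h(t+\tau s)=h(t)+\varepsilon u(s)$ for $s\in[0,1]$. Then
\begin{equation}\label{lift}
U^h_{t+\tau s\leftarrow t}(y)=\exp(\tau sV_0)\circ\Pi_y\big(\Delta_\varepsilon\tilde\Sigma_s(u)\big)
\end{equation}
for a smooth $\fn$-valued map $\tilde\Sigma_s$ on the unit ball. As $\tau\to0$, we have $\|\tilde\Sigma_s-\Sigma_s\|_{C^\nu}\to0$ uniformly in $\bx,y,t,s$.
\end{proposition}

\begin{proof}
After the time change $s\mapsto t+\tau s$, the path $\bx$ is the dilation by $\tau^\alpha$ of a rough path $\bar\bx$ with $\|\bar\bx\|\le R$. The left side $\bar y_s$ of \eqref{lift} solves
\begin{equation*}
d\bar y=\varepsilon V(\bar y)(\eta\,d\bar\bx+du)+\varepsilon^qV_0(\bar y)\,ds,\qquad\eta=\varepsilon^{q\alpha-1}.
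\end{equation*}
For the moment, regard $\varepsilon,\eta\in[-1,1]$ as independent parameters. Let $\Sigma^\eta_s(u)$ be defined by \eqref{model} with $\eta\,d\bar\bx+du$ in place of $du$. It is a polynomial in $(\eta,u)$ with bounded coefficients. For small $\varepsilon$, the function
\begin{equation*}
E=\exp(-\varepsilon^qsV_0)(\bar y_s)-\Pi_y(\Delta_\varepsilon\Sigma^\eta_s(u))
\end{equation*}
is smooth in $(\varepsilon,\eta,u)$, with uniformly bounded derivatives of each order.

The Taylor coefficients of $E$ in $\varepsilon$ at $0$ vanish up to order $L$. Indeed, suppose first that $\bar\bx$ is smooth, and let $\phi$ be a test function. Both $\phi(\bar y_s)$ and $\phi(\exp(\varepsilon^qsV_0)\circ\Pi_y(\Delta_\varepsilon\Sigma_s^\eta))$ are then obtained, up to $O(\varepsilon^{L+1})$, by substituting the differential operators $\varepsilon^qV_0,\varepsilon V_1,\dots,\varepsilon V_d$ for the generators in the signature $\exp(\Sigma^\eta_s)\exp(s\se_0)$ and applying the result to $\phi$ at $y$. The general case follows by continuity in $\bar\bx$.

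Hence $E$ and its $u$-derivatives are $O(\varepsilon^{L+1})$. With $\rho$ as in \eqref{absorb} for $\Psi=\Pi_y$, put
\begin{equation*}
\tilde\Sigma_s=\Sigma^\eta_s+\Delta_\varepsilon^{-1}\rho(\Delta_\varepsilon\Sigma^\eta_s,E).
\end{equation*}
Then \eqref{lift} holds. Since $\|\Delta_\varepsilon^{-1}\|=O(\varepsilon^{-L})$, we get $\|\tilde\Sigma_s-\Sigma_s\|_{C^\nu}=O(\varepsilon+\eta)$, which tends to zero because $q\alpha>1$.
\end{proof}

\section{RDEs driven by polynomial signals}

Our first lemma says that an oscillatory integral decays quickly if some derivative of the phase contains a large, approximately diagonal block. The lower order derivatives play no role.

\begin{lemma}\label{LemWeyl}
For all $b,k\ge1$ there are integers $M,\nu$ and $\kappa>0$ with the following property. Let $B$ be an open convex subset of the unit ball of a Euclidean space $E$, let $f:B\to\R$ be smooth, and let $v_i^a\in E$, for $1\le i\le b$ and $1\le a\le M$, satisfy
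\begin{equation}\label{diag}
\big|D^bf(u)(v_1^{a_1},\dots,v_b^{a_b})-1_{\{a_1=\dots=a_b\}}\big|\le\kappa
\end{equation}
for all $u\in B$ and all $a_1,\dots,a_b$. Then for $\chi\in C_c^\infty(B)$ and $\lambda\ge1$,
\begin{equation*}
\Big|\int\exp(\mathrm{i}\lambda f)\,\chi\,du\Big|\le C\lambda^{-k}\|\chi\|_{C^\nu},
\end{equation*}
where $C$ depends only on $b$, $k$, $\dim E$ and upper bounds for $\|f\|_{C^\nu}$ and the $|v_i^a|$.
\end{lemma}

\begin{proof}
For $b=1$ take $M=1$ and $\kappa=1/2$, and integrate by parts $k$ times along $v_1^1$. Let $b\ge2$, and let $M',\nu',\kappa'$ be the constants for the pair $(b-1,4k)$. Put $M=M'+4k$ and $\nu=\nu'+1$. Let $W\subset\R^M$ consist of the vectors $(\pi(1),\dots,\pi(M))$, where $\pi$ is a polynomial of degree less than $4k$. Then $\dim W=4k$, and a non-zero element of $W$ has at least $M'$ non-zero coordinates. By compactness there is $c_0>0$ such that every $z\in W$ has $M'$ coordinates of modulus at least $c_0|z|$. Put $\kappa=c_0\kappa'/M$ and $v(z)=\sum_az_av^a_b$.

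Call the integral $I$. We translate its integrand by $v(z')$, average over $z'$ in the unit ball of $W$, and apply the Cauchy--Schwarz inequality in $u$. This gives
\begin{equation*}
|I|^2\le C\,\EE\Big|\int\exp\big(\mathrm{i}\lambda|z|f_z(u)\big)\chi(u+v(z))\overline{\chi(u)}\,du\Big|,\quad
f_z(u)=\frac{f(u+v(z))-f(u)}{|z|},
\end{equation*}
where $z$ is the difference of two independent uniform points of that ball. The event $|z|\le\lambda^{-1/2}$ has probability $O(\lambda^{-2k})$.

Suppose $|z|>\lambda^{-1/2}$. On the convex set $B\cap(B-v(z))$ we have
\begin{equation*}
f_z(u)=\sum_a\frac{z_a}{|z|}\int_0^1Df(u+sv(z))\,v_b^a\,ds .
\end{equation*}
So $f_z$ is bounded in $C^{\nu'}$, and $D^{b-1}f_z(u)(v_1^{a_1},\dots,v_{b-1}^{a_{b-1}})$ lies within $M\kappa$ of $(z_{a_1}/|z|)1_{\{a_1=\dots=a_{b-1}\}}$. Keep $M'$ indices $a$ with $|z_a|\ge c_0|z|$, and multiply $v^a_1$ by $|z|/z_a$. Then $f_z$ satisfies \eqref{diag} with $b-1$ and $\kappa'$. By induction, the inner integral is at most $C(\lambda^{1/2})^{-4k}\|\chi\|_{C^\nu}^2$.
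\end{proof}

Lie brackets provide such blocks, of any size.

\begin{lemma}\label{LemDiag}
Let $\xi$ be a non-zero linear form on $\fn$, and let $J\subset[0,s]$ be an open interval. There is $b\le L$ such that for every $M$ one can find smooth paths $v_i^a$, with derivatives compactly supported in $J$, for which
\begin{equation*}
D^b(\xi\circ\Sigma_s)(0)(v_1^{a_1},\dots,v_b^{a_b})=1_{\{a_1=\dots=a_b\}},\qquad1\le a_1,\dots,a_b\le M .
\end{equation*}
\end{lemma}

\begin{proof}
Since $\fn_1$ generates $\fn$, there are $b\le L$ and $A_1,\dots,A_b\in\fn_1$ such that $A=[A_1,[A_2,\dots,A_b]]$ satisfies $\xi(A)=1$. The derivative in question is the coefficient of $z_1^{a_1}\cdots z_b^{a_b}$ in the polynomial $\xi\circ\Sigma_s(\sum z_i^av_i^a)$. We may therefore compute modulo the squares of the variables $z^a_i$.

Given $A'\in\fn_1$ and a subinterval of $J$, there is a smooth path $v$, with $v'$ compactly supported in that subinterval, such that $\sum_i\int Z_i\,dv^i=A'$. Modulo $z^2$, the signal $zv$ multiplies the solution of \eqref{model} on the right by $\exp(zA')$. By using successive subintervals we can thus realize any finite product of the elements $\exp(\pm z_i^aA_i)$. We let $v_i^a$ be the sum of the pieces which carry the variable $z_i^a$.

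If $P$ and $Q$ are each divisible by one of the variables, then modulo squares
\begin{equation*}
\exp(P)\exp(Q)\exp(-P)\exp(-Q)=\exp[P,Q].
\end{equation*}
Iterating this identity, we realize $\exp(z_1^a\cdots z_b^aA)$ for each $a$. The product of these elements over $a$ is $\exp(\sum_az_1^a\cdots z^a_bA)$, which proves the claim.
\end{proof}

\begin{proposition}\label{PropModel}
Let $p,m,k\ge1$ and $\sigma>0$. There are $n,\nu,C$, a number $\kappa>0$ and an open ball $B\subset\cP_n$ around $0$, of radius at most $1$, such that the following holds. Let $0=s_0<\dots<s_p\le1$ have gaps at least $\sigma$, and put
\begin{equation*}
F(u)=\big(\Sigma_{s_i}(u),\,j^m_{s_i}u\big)_{1\le i\le p}.
\end{equation*}
If $\tilde F$ is smooth with $\|\tilde F-F\|_{C^\nu(B)}\le\kappa$, and $\chi\in C^\infty_c(B)$, then the image of $\chi\,du$ under $\tilde F$ has a density of $C^k$-norm at most $C\|\chi\|_{C^\nu}$.
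\end{proposition}

\begin{proof}
We use Lemma \ref{LemWeyl} with the decay exponent $k'=k+1+p(\dim\fn+dm)$. Fix the times $\mathbf s$ and a linear form $\xi$ of norm one on the target of $F$. We claim that $f=\xi\circ F$, as a function on $C^m$, satisfies \eqref{diag} at $u=0$ with zero error, for some $b\le L$ and some smooth directions.

If $\xi$ involves only the jets, then $f$ is a non-zero linear form and we take $b=1$. Otherwise let $i$ be the largest index for which the $\fn$-component $\xi_i$ of $\xi$ is non-zero. On paths whose derivative is compactly supported in $(s_{i-1},s_i)$ we have $f=\xi_i\circ\Sigma_{s_i}$, and Lemma \ref{LemDiag} gives the claim.

Now approximate the directions in $C^m$ by polynomials. Then \eqref{diag} holds at $u=0$ with half the permitted error, for all pairs in a neighbourhood of $(\mathbf s,\xi)$. These pairs range over a compact set, so finitely many polynomials serve for all of them. Let $n$ be their largest degree. If $B$ and $\kappa$ are small and $\nu\ge L$ is large, then $\xi\circ\tilde F$ satisfies \eqref{diag} on all of $B$, for every $(\mathbf s,\xi)$. By Lemma \ref{LemWeyl}, the Fourier transform of the image measure at $\lambda\xi$ is at most $C\lambda^{-k'}\|\chi\|_{C^\nu}$. We conclude by Fourier inversion.
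\end{proof}

We now return to the RDE. It will be essential that the exponent $\nu$ below does not depend on $N$.

\begin{proposition}\label{PropPoly}
Let $p,m\ge1$ and $\sigma>0$. There are $n,\nu$, depending only on $p,m,\sigma,d,r,\alpha$, such that the following holds for all $N\ge n$, all $R$ and all compact $K\subset\cO$, with suitable $\tau_0,C>0$. Let $\|\bx\|\le R$ and $y\in K$. Let $t_0<\dots<t_p$ satisfy
\begin{equation*}
\tau:=t_p-t_0\le\tau_0,\qquad t_i-t_{i-1}\ge\sigma\tau ,
\end{equation*}
and let $\chi\in C^\infty(\cP_N)$ be supported in $\{|P|\le R\}$. Then the image of $\chi\,dP$ under
\begin{equation*}
P\mapsto\big(U^P_{t_i\leftarrow t_0}(y),\,j^m_{t_i}P\big)_{1\le i\le p}
\end{equation*}
has a density of $C^1$-norm at most $C\tau^{-\nu}\|\chi\|_{C^\nu}$.
\end{proposition}

\begin{proof}
Take $n$ and $B$ from Proposition \ref{PropModel} with $k=1$, and suppose first that $N=n$. Write $\tau=\varepsilon^q$, $t_i=t_0+\tau s_i$ and $u(s)=\varepsilon^{-1}(P(t_0+\tau s)-P(t_0))$. The linear map $P\mapsto u$ has norm $O(\tau/\varepsilon)$, and its inverse has norm $O(\tau^{-n})$. For small $\tau$ it sends the support of $\chi$ into $B$.

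By Proposition \ref{PropScale}, the map in the statement is the composition of
\begin{enumerate}
\item the linear map $P\mapsto u$;
\item the map $\tilde F(u)=(\tilde\Sigma_{s_i}(u),j^m_{s_i}u)_i$;
\item the linear map which acts as $\Delta_\varepsilon$ on each copy of $\fn$ and multiplies derivatives of order $a$ by $\varepsilon\tau^{-a}$;
\item the maps $\exp(\tau s_iV_0)\circ\Pi_y$ on the copies of $\fn$.
\end{enumerate}
Steps (1) and (3) multiply the relevant norms of the densities by at most a fixed power of $1/\tau$. For small $\tau$, step (2) is covered by Proposition \ref{PropModel}. After step (3) the $\fn$-components are $O(\varepsilon)$ on the support of the density. There the maps in (4) form a compact family of submersions, so integration over their fibres is bounded on $C^1$. This proves the case $N=n$, after enlarging $\nu$.

For $N>n$ write $P=P_1+P_2$, with $P_1\in\cP_n$ and $P_2$ in a fixed complement. For fixed $P_2$, apply the first case to the rough path $T_{P_2}\bx$; the jets are merely translated. Then integrate over $P_2$.
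\end{proof}

\section{Existence of a density for random RDEs}

The (lower Hausdorff) dimension of a probability measure $\mu$ on a Euclidean space is
\begin{equation*}
\dim\mu=\operatorname*{ess\,inf}_{z\sim\mu}\ \liminf_{\delta\to0}\frac{\log\mu(B(z,\delta))}{\log\delta}.
\end{equation*}
A measure with a density has full dimension. We now let $\bx$ and $h$ be random.

\begin{condition}\label{CondN}
\textbf{Non-degeneracy of order $N$ of the signal:} The signal is $\mathbf X=T_h\bx$, where $\bx$ is a random rough path and $h$ is a random $C^{N+1}$ path started at $0$. For almost every $t$, the conditional law of $j^N_th$ given $\bx$ almost surely has dimension greater than $dN-1$.
\end{condition}

A \emph{solution} is any continuous process $Y$ on the same probability space whose paths almost surely solve \eqref{flow} on $[0,1]$. We will condition on $\bx$, so in the next two propositions $\bx$ is deterministic. For $G\subset[0,1]\times\Omega$ we write $G_t=\{\omega:(t,\omega)\in G\}$.

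\begin{definition}
A measurable set $G\subset[0,1]\times\Omega$ is $N$-regular if there are a compact set $K\subset\cO$ and $R<\infty$ such that $Y_t\in K$ and $\|h\|_{C^{N+1}}\le R$ on $G$, and
\begin{equation}\label{Frost}
\PP\big(G_t\cap\{|j^N_th-z|\le\delta\}\big)\le R\,\delta^{dN-1}\quad\text{for all }t,z,\delta .
\end{equation}
\end{definition}

Below, constants $C$ and the meaning of ``small'' may depend on $\bx$, $K$, $R$ and the vector fields. The integers $N$ and the exponents depend only on $d,e,r,\alpha$ and the parameters named in each statement. We first select separated times, by a simple form of the broad--narrow argument of \cite{BG}.

\begin{lemma}\label{LemBroad}
For every $p$ there are $\sigma,c>0$ such that, for every Borel set $A\subset[0,1]$ with $|A|\ge\vartheta>0$, the set of $(t_0,\dots,t_p)\in A^{p+1}$ satisfying
\begin{equation}\label{sep}
t_i-t_{i-1}\ge\sigma\max(t_p-t_0,\vartheta^2),\qquad1\le i\le p,
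\end{equation}
has measure at least $c\,\vartheta^{2(p+1)}$.
\end{lemma}

\begin{proof}
Take an integer $M$ with $3\binom{p+1}{2}M^{-1/2}\le1/2$, and put $\sigma=1/M$. Choose an $M$-adic interval $J$ which maximizes $|A\cap J|/|J|^{1/2}$. The maximum exists, since this ratio is at most $|J|^{1/2}$, and it is at least $\vartheta$. Hence $|J|\ge\vartheta^2$ and $|A\cap J|\ge\vartheta^2$. Each of the $M$ children of $J$ carries at most the fraction $M^{-1/2}$ of $A\cap J$. So $p+1$ independent uniform points of $A\cap J$ are pairwise $\sigma|J|$-separated with probability at least $1/2$. It remains to put them in increasing order.
\end{proof}

The next proposition says that the solution spends little time in thin sets.

\begin{proposition}\label{PropThin}
Given $m\ge1$ and $\beta,\gamma>0$, there is $N\ge2m$ such that the following holds for every $N$-regular $G$ and all small $\delta$. Let $S\subset[0,1]\times\R^{e+dm}$ be a Borel set such that the $\delta$-neighbourhood of each section $S_t$ has measure at most $\delta^\gamma$. Then
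\begin{equation*}
A(\omega)=\{t:\ (t,\omega)\in G,\ (Y_t,j^m_th)\in S_t\}
\end{equation*}
satisfies $\PP(|A|\ge\delta^{2/N})\le C\delta^\beta$, uniformly in $S$.
\end{proposition}

\begin{proof}
Choose $p$ with $p\gamma\ge e+\beta+2$. Take $\sigma$ from Lemma \ref{LemBroad}, and $n,\nu$ from Proposition \ref{PropPoly}. Put
\begin{equation*}
N=\max\{n,\,2m,\,8(p+1+\nu)\},\qquad\zeta=\delta^{2/N},\qquad\vartheta=\zeta^2/2 .
\end{equation*}
Fix times which satisfy \eqref{sep} and $\tau=t_p-t_0\le\zeta$. Let $\Omega'$ be the event that all of them belong to $A$. We estimate its probability.

Let $P_\omega\in\cP_N$ be the Taylor polynomial of $h$ at $t_0$. On $\Omega'$ it is bounded, and
\begin{equation*}
|j^m_th-j^m_tP_\omega|\le C\zeta^{N+1-m}\le C\delta\quad\text{for }t\in[t_0,t_p].
\end{equation*}
Let $\mathcal Y\subset K$ be a $\delta$-net with $O(\delta^{-e})$ points. For a large constant $C_1$, let $\mathcal E$ be the set of $P\in\cP_N$ with $|P|\le C_1$ for which there is $y\in\mathcal Y$ with
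\begin{equation*}
\operatorname{dist}\big((U^P_{t_i\leftarrow t_0}(y),j^m_{t_i}P),\,S_{t_i}\big)\le C_1\delta,\qquad1\le i\le p .
\end{equation*}
The set $\mathcal E$ is deterministic. By a covering argument, the $C_1\delta$-neighbourhood of $S_{t_i}$ has measure $O(\delta^\gamma)$. So Proposition \ref{PropPoly} gives
\begin{equation*}
|\mathcal E|\le C\delta^{-e}\tau^{-\nu}\delta^{p\gamma}\le C\delta^{\beta+2}\zeta^{-4\nu}.
\end{equation*}
On $\Omega'$, the whole $\delta$-ball around $P_\omega$ lies in $\mathcal E$, by \eqref{Lip}. Since $\Omega'\subset G_{t_0}$, Fubini's theorem and \eqref{Frost} yield
\begin{equation*}
\delta^{dN}\PP(\Omega')\le C\int_{\mathcal E}\PP\big(G_{t_0}\cap\{|P_\omega-P|\le\delta\}\big)\,dP\le C|\mathcal E|\,\delta^{dN-1}.
\end{equation*}
Thus $\PP(\Omega')\le C\delta^{\beta+1}\zeta^{-4\nu}$.

If $|A|\ge\zeta$, then some interval of length $\zeta$ meets $A$ in a set of measure at least $\vartheta$. By Lemma \ref{LemBroad}, the tuples considered above then fill a subset of $A^{p+1}$ of measure at least $c\zeta^{4(p+1)}$. Integrating over all tuples, we obtain
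\begin{equation*}
\PP(|A|\ge\zeta)\le C\delta^{\beta+1}\zeta^{-4(p+1+\nu)}\le C\delta^\beta .\qedhere
\end{equation*}
\end{proof}

This already implies that the law of $Y_t$ has full dimension in $\cO$. To get a density we need cancellation for oscillating test functions. The point is that the data $(y,j^m_th)$ for which cancellation fails form a thin set.

\begin{proposition}\label{PropOsc}
There is an integer $Q$ such that for every $\beta>0$ there is $N\ge2$ with the following property. Let $G$ be $N$-regular, let $C_0<\infty$, and let $\tau=2^{-k}$ be small. Let $f:[0,1]\times\R^e\to[-1,1]$ be Borel, smooth in $y$, and such that for all $t$ and all $g\in C_c^1(\R^e)$,
\begin{equation}\label{osc}
|\nabla_yf|\le C_0\tau^{-Q},\qquad\Big|\int f(t,y)g(y)\,dy\Big|\le C_0\tau^Q\|\nabla g\|_{L^1}.
\end{equation}
Let $a(t)$ be the average of $f(s,Y_s)$ over the dyadic interval of length $\tau$ containing $t$. Then, uniformly in $f$,
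\begin{equation*}
\PP\Big(\int_0^11_{G_t}\,|a(t)|\,dt>\tau^{1/N}\Big)\le C\tau^\beta .
\end{equation*}
\end{proposition}

\begin{proof}
Take $n,\nu$ from Proposition \ref{PropPoly}, with its parameters $p,m,\sigma$ all equal to $1$. Put
\begin{equation*}
Q=4\nu+3,\qquad m=\max(n,Q+2),\qquad\delta=\tau^{Q+2},\qquad\gamma=1/(Q+3),
\end{equation*}
and take $N$ from Proposition \ref{PropThin}. Fix $t$, and let $I$ be its dyadic interval. For $y\in\R^e$ and $P\in\cP_m$ put
\begin{equation*}
a_t(y,P)=\frac1\tau\int_If\big(s,U^P_{s\leftarrow t}(y)\big)\,ds .
\end{equation*}
Let $R'$ bound the Taylor polynomials of $h$ in $\cP_m$ on $G$. Fix $\chi\in C_c^\infty(\cO\times\cP_m)$, non-negative and equal to $1$ near $K\times\{|P|\le R'\}$. We claim that
\begin{equation}\label{L2}
\iint a_t(y,P)^2\,\chi(y,P)\,dy\,dP\le C\tau^3 .
\end{equation}

The left side is the average over $s<s'$ in $I$ of
\begin{equation*}
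\iint f\big(s,U^P_{s\leftarrow t}(y)\big)f\big(s',U^P_{s'\leftarrow t}(y)\big)\chi(y,P)\,dy\,dP .
\end{equation*}
The pairs with $s'-s<\tau^4$ contribute $O(\tau^3)$. For the other pairs we substitute $z=U^P_{s\leftarrow t}(y)$ and obtain
\begin{equation*}
\int f(s,z)\int f\big(s',U^P_{s'\leftarrow s}(z)\big)\tilde\chi(z,P)\,dP\,dz .
\end{equation*}
Here $\tilde\chi$ is bounded in $C^\nu$, and for small $\tau$ it is supported in a fixed compact subset of $\cO\times\cP_m$. By Proposition \ref{PropPoly}, the inner integral equals $\int f(s',\cdot)\,g$ for a function $g$ with bounded support and $\|g\|_{C^1}\le C\tau^{-4\nu}$. By \eqref{osc} it is $O(\tau^{Q-4\nu})=O(\tau^3)$. This proves \eqref{L2}.

Now put
\begin{equation*}
S_t=\{(y,j^m_tP):\ y\in K,\ |P|\le R',\ |a_t(y,P)|>2\tau\}.
\end{equation*}
Changing $(y,P)$ by $O(\delta)$ changes $a_t$ by $O(\tau^{-Q}\delta)=O(\tau^2)$. So $|a_t|>\tau$ and $\chi=1$ at the pairs which correspond to the $\delta$-neighbourhood of $S_t$. By \eqref{L2}, this neighbourhood has measure at most $C\tau\le\delta^\gamma$.

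Finally let $(t,\omega)\in G$, and let $P\in\cP_m$ be the Taylor polynomial of $h$ at $t$. Then $|h'-P'|\le C\tau^m\le C\delta$ on $I$, so $|a(t)-a_t(Y_t,P)|\le C\tau^2$ by \eqref{Lip}. Hence $|a(t)|\le3\tau$ unless $(Y_t,j^m_th)\in S_t$. By Proposition \ref{PropThin}, outside an event of probability $C\delta^\beta$ we have $\int1_{G_t}|a(t)|\,dt\le3\tau+\delta^{2/N}\le\tau^{1/N}$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{ThmMain}
For all $d,e,r,\ell\ge1$ and $\alpha\in(0,1/2]$ there is $N=N(d,e,r,\alpha,\ell)$ such that the following holds. Let $V_0,\dots,V_d$ be smooth vector fields on $\R^e$, not necessarily bounded, which satisfy Condition \ref{CondH}. Let $\mathbf X$ satisfy Condition \ref{CondN} of order $N$. Let $Y$ be any solution on $[0,1]$ of
\begin{equation*}
dY=V(Y)\,d\mathbf X+V_0(Y)\,dt .
\end{equation*}
Then for almost every $(t_1,\dots,t_\ell)\in[0,1]^\ell$, the law of $(Y_{t_1},\dots,Y_{t_\ell})$ is absolutely continuous on $\cO^\ell$. In particular, it has a density if $\cO=\R^e$.
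\end{theorem}

\begin{proof}
Take $Q$ from Proposition \ref{PropOsc}, and let $N$ correspond to $\beta=(Q+1)e(\ell-1)+1$. Write $\mathbf t=(t_1,\dots,t_\ell)$ and $Y_{\mathbf t}=(Y_{t_1},\dots,Y_{t_\ell})$. By uniqueness of disintegrations, it suffices to show that the image of $d\mathbf t\,d\PP$ under $(\mathbf t,Y_{\mathbf t})$ is absolutely continuous on $[0,1]^\ell\times\cO^\ell$.

\emph{Step 1: reductions.} On the event that $Y$ stays in a given ball, it agrees with the solution started at $Y_0$ for vector fields which are cut off outside a larger ball. So we may assume that the fields are bounded with all derivatives. By conditioning and Fubini's theorem we may assume that $\bx$ is deterministic. Let $\mu_t$ be the law of $j^N_th$. The set $G$ on which
\begin{equation*}
Y_t\in K,\qquad\|h\|_{C^{N+1}}\le R,\qquad\mu_t(B(j^N_th,\delta))\le R\delta^{dN-1}\ \text{ for all }\delta>0
\end{equation*}
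is $N$-regular. By Condition \ref{CondN}, these sets increase to $\{Y_t\in\cO\}$, up to a null set, as $K\uparrow\cO$ and $R\to\infty$. So we may replace $d\mathbf t\,d\PP$ by
\begin{equation*}
d\Lambda=1_{G_{t_1}}\cdots1_{G_{t_\ell}}\,d\mathbf t\,d\PP .
\end{equation*}

\emph{Step 2: a single scale.} Let $\phi:[0,1]^\ell\times(\R^e)^\ell\to[0,1]$ be continuous with compact support. All constants below are independent of $\phi$. Let $\psi_k$ be a standard mollifier on $\R^e$ at scale $2^{-kQ}$, and let $\phi_k$ be the convolution of $\phi$ with $\psi_k$ in each of the $\ell$ space variables. Put $\tau=2^{-k}$. Let $a_k(\mathbf t)$ be the average of $(\phi_{k+1}-\phi_k)(\mathbf s,Y_{\mathbf s})$ over the dyadic cube of side $\tau$ containing $\mathbf t$. We claim that for large $k$,
\begin{equation}\label{onescale}
\int|a_k|\,d\Lambda\le C\tau^{1/N}.
\end{equation}

Changing one mollifier at a time, write $\phi_{k+1}-\phi_k=\sum_if^i$, where $f^i$ carries the kernel $\psi_{k+1}-\psi_k$ in the $i$-th space variable. Then $|f^i|\le1$, and $f^i$ is $C\tau^{-Q}$-Lipschitz in all space variables. If we freeze the other times $\mathbf s'$ and the other space variables $\mathbf y'$, it satisfies \eqref{osc}. Let $a^i(t;\mathbf s',\mathbf y')$ be the corresponding average from Proposition \ref{PropOsc}.

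If $\omega$ belongs to some $G_t$, the whole path $Y$ lies in a fixed ball, by \eqref{Lip}. We may therefore approximate $Y_{\mathbf s'}$ by a point $\mathbf y'$ of a deterministic $\tau^{Q+1}$-net with $O(\tau^{1-\beta})$ elements. This changes $a^i$ by $O(\tau)$. Proposition \ref{PropOsc} and a union bound over the net give, for every $\mathbf s'$,
\begin{equation*}
\EE\int_0^11_{G_t}\,|a^i(t;\mathbf s',Y_{\mathbf s'})|\,dt\le C\tau^{1/N}.
\end{equation*}
Now $a_k(\mathbf t)$ is the sum over $i$ of the averages of $a^i(t_i;\mathbf s',Y_{\mathbf s'})$ over $\mathbf s'$ in a dyadic cube. Integrating the last bound over $\mathbf s'$ and summing over $i$ proves \eqref{onescale}.

\emph{Step 3: summation over scales.} Put $c=1/(2N)$. By \eqref{onescale}, $\Lambda(|a_k|>2^{-ck})\le C2^{-ck}$. Fix a large $k_0$. For $k_0\le k\le\infty$ let $w_k(\mathbf t)$ be the indicator of the set on which $|a_j(\mathbf t)|\le2^{-cj}$ for all $k_0\le j<k$. Then $\Lambda(w_\infty=0)\le C2^{-ck_0}$.

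For fixed $\omega$, the function $w_{k+1}$ is constant on dyadic cubes of side $2^{-k}$. Moreover $w_{k+1}\le w_k$ and $\phi_k\ge0$. Evaluating the $\phi_k$ at $(\mathbf t,Y_{\mathbf t})$, we get
\begin{equation*}
\int w_{k+1}\phi_{k+1}\,d\mathbf t=\int w_{k+1}(\phi_k+a_k)\,d\mathbf t\le\int w_k\phi_k\,d\mathbf t+2^{-ck}.
\end{equation*}
Also $\int\phi_{k_0}(\mathbf t,Y_{\mathbf t})\,d\mathbf t\le C2^{k_0Qe\ell}\|\phi\|_{L^1}$. Summing over $k$ and taking expectations gives
\begin{equation*}
\int\phi(\mathbf t,Y_{\mathbf t})\,d\Lambda\le C2^{-ck_0}+C2^{k_0Qe\ell}\|\phi\|_{L^1}.
\end{equation*}
Given a compact Lebesgue null set, we can take $\phi$ equal to $1$ on it with $\|\phi\|_{L^1}$ arbitrarily small. The set therefore has mass at most $C2^{-ck_0}$ under the image of $\Lambda$. Since $k_0$ is arbitrary, its mass is zero. Inner regularity completes the proof.
\end{proof}

If Condition \ref{CondN} holds for every $N$, the conclusion holds for every $\ell$ on the whole set where (H) is satisfied, with no bound on the length of the brackets.

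\section{Non-degenerate driving signals}

For smooth signals with independent components, large dimension implies full dimension.

\begin{theorem}\label{ThmDim}
Let $h$ be a random $C^\infty$ path started at $0$, with independent components, and independent of the random rough path $\bx$. Suppose that for each $i$ and almost every $t$,
\begin{equation*}
\sup_n\ \dim\operatorname{Law}(j^n_th^i)\ge N .
\end{equation*}
Then $T_h\bx$ satisfies Condition \ref{CondN} of order $N$. In particular, the conclusion of Theorem \ref{ThmMain} holds if $N\ge N(d,e,r,\alpha,\ell)$.
\end{theorem}

We use the following result of Gan, Guo and Wang \cite[Theorem 2.1]{GGW}. Let $N<M$ and $\Gamma(s)=(s,s^2/2!,\dots,s^M/M!)$. Let $\pi_s$ be the orthogonal projection of $\R^M$ onto the span of $\Gamma'(s),\dots,\Gamma^{(N)}(s)$. Let $0<\beta<N$ and $\epsilon>0$, and let $\mu$ be a finite measure on the unit ball with $\mu(B(z,\varrho))\le\Upsilon\varrho^\beta$ for all $z,\varrho$. For each $s$ in a $\delta$-net of $[0,1]$, choose some cubes of a $\delta$-grid in the range of $\pi_s$, and call their preimages slabs. If every point in the support of $\mu$ lies in at least $\delta^{\epsilon-1}$ slabs, then
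\begin{equation}\label{GGW}
\mu(\R^M)\le C\,\Upsilon\,\delta^{1+\beta-C_M\sqrt\epsilon}\cdot\#\{\text{slabs}\},
\end{equation}
where $C$ depends only on $M,\beta,\epsilon$, and $C_M$ only on $M$.

\begin{proof}[Proof of Theorem \ref{ThmDim}]
Let $u$ be a component of $h$, and let $\mu^n_t$ be the law of $j^n_tu$. A product of measures of full dimension has full dimension, so it suffices to prove that $\dim\mu^N_t=N$ for almost every $t$. Fix $0<\beta'<\beta<N$. The set
\begin{equation*}
S_t=\{z\in\R^N:\ \mu_t^N(B(z,\delta))>\delta^{\beta'}\}
\end{equation*}
can be covered by $O(\delta^{-\beta'})$ balls of radius $\delta$. We put $S_t=\emptyset$ for $t>1$. It is enough to show that, for almost all $(t,\omega)$, we have $j^N_tu\in S_t$ for only finitely many dyadic $\delta$.

Given $n$, choose $M>\max(n,N)$ with $n\beta/M\le(\beta-\beta')/2$. Let $G$ be the set of $(t,\omega)$ for which $\|u\|_{C^{M+1}}\le R$ and $\mu^n_t(B(j^n_tu,\varrho))\le R\varrho^\beta$ for all $\varrho>0$. By assumption, the union of these sets over $n$ and $R$ has full measure. Fix $n$ and $R$, and put
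\begin{equation*}
A(\omega)=\{t:\ (t,\omega)\in G,\ j^N_tu\in S_t\}.
\end{equation*}
By the Borel--Cantelli lemma it suffices to bound $\EE|A|$ by a positive power of $\delta$.

Put $\tau=\delta^{1/M}$ and fix $t$. Let $\mu$ be the image of $1_{G_t}\PP$ under $z=(\tau^iu^{(i)}(t))_{1\le i\le M}$. For small $\delta$ it lives on the unit ball, and we may take $\Upsilon=C\tau^{-n\beta}\le C\delta^{-(\beta-\beta')/2}$. By Taylor's formula,
\begin{equation*}
z\cdot\Gamma^{(i)}(s)=\tau^iu^{(i)}(t+\tau s)+O(\delta),\qquad1\le i\le N .
\end{equation*}
So on $G_t$, the event $j^N_{t+\tau s}u\in S_{t+\tau s}$ forces $\pi_sz$ into a deterministic family of $O(\delta^{-\beta'})$ cubes. As $s$ runs through a $\delta$-net we obtain $O(\delta^{-1-\beta'})$ slabs. Apply \eqref{GGW} to the restriction of $\mu$ to the points which lie in at least $\delta^{\epsilon-1}$ of them. This gives
\begin{equation*}
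\delta\sum_s\PP\big(G_t\cap\{j^N_{t+\tau s}u\in S_{t+\tau s}\}\big)\le\delta^\epsilon+C\delta^{(\beta-\beta')/2-C_M\sqrt\epsilon}\le C\delta^\epsilon
\end{equation*}
if $\epsilon$ is small. We average over translates of the net and integrate over $t$, and find
\begin{equation*}
\EE\,\big|\{(t,t')\in A^2:\ 0<t'-t<\tau\}\big|\le C\tau\delta^\epsilon .
\end{equation*}
Cutting $[0,1]$ into intervals of length $\tau$ and using the Cauchy--Schwarz inequality, we see that the left side is at least $\tau\,\EE|A|^2/4$. Hence $\EE|A|\le C\delta^{\epsilon/2}$.
\end{proof}

For example, let $h$ be a polynomial of degree $n$ whose coefficients are independent, with any law of dimension $s>0$. Theorem \ref{ThmDim} applies once $ns\ge N$. As a second example let $d=1$ and $h'(t)=g(\xi_t)$. Here $\xi$ follows the flow of a smooth vector field $F$ on a compact manifold, and $g$ is a smooth function such that $(g,Fg,\dots,F^{n-1}g)$ is an immersion for some $n$. Then the law of $j^n_th$ has the same dimension as that of $\xi_0$, and Theorem \ref{ThmDim} applies once this dimension is at least $N$. No hyperbolicity or mixing is involved.

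For stationary solutions there are no exceptional times, and Theorem \ref{ThmMain} gives the following at once.

\begin{corollary}
Assume Condition \ref{CondH}, and Condition \ref{CondN} of order $N(d,e,r,\alpha,1)$. If $Y$ is a solution such that the law of $Y_t$ does not depend on $t$, then this law is absolutely continuous on $\cO$.
\end{corollary}

In the language of \cite{Ar}, every invariant measure of the random dynamical system has an absolutely continuous marginal on $\cO$, whether or not it is measurable with respect to the past. We turn to the Gaussian signals of \cite{CFV}.

\begin{corollary}\label{CorGauss}
Let $X$ be a continuous centered Gaussian process started at $0$, with independent components, whose lifted piecewise linear approximations converge in probability to an $\alpha$-H\"older rough path $\mathbf X$. Suppose that the Cameron--Martin space of each component contains $N$ linearly independent real-analytic functions on $[0,1]$. Then $\mathbf X$ satisfies Condition \ref{CondN} of order $N$. If $X$ has stationary increments, it suffices that the support of each spectral measure contains $N$ points.
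\end{corollary}

\begin{proof}
Orthonormalize the given functions, and let $h$ be the corresponding part of the series expansion of $X$. Its coefficients are independent standard Gaussians, independent of $X-h$. By continuity of translation, $\bx=T_{-h}\mathbf X$ is the limit of the lifted approximations of $X-h$, and so is independent of $h$. In each component, the derivatives of the $N$ functions are analytic and linearly independent. Their Wronskian therefore vanishes at only finitely many times. At all other times $j^N_th$ is a non-degenerate Gaussian vector.

If a component has stationary increments and $\varsigma$ is the spectral measure of its derivative, then its Cameron--Martin space contains the functions
\begin{equation*}
t\mapsto\int\frac{\exp(\mathrm{i}\lambda t)-1}{\mathrm{i}\lambda}\,g(\lambda)\,\varsigma(d\lambda),\qquad g\in L^2(\varsigma),\quad g(-\lambda)=\overline{g(\lambda)}.
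\end{equation*}
For compactly supported $g$ these functions are entire and determine $g$. Such $g$ form a real vector space of dimension at least $N$.
\end{proof}

\begin{remark}
(1) Exceptional times do occur. The Brownian bridge on $[0,1]$ satisfies the assumptions of Corollary \ref{CorGauss} for every $N$, and it vanishes at time $1$.\newline
(2) One needs $N(d,e,r,\alpha,\ell)\ge e\ell/d$ whenever Condition \ref{CondH} can be met, as is seen by taking $h\in\cP_N$ and deterministic $\bx$ and $Y_0$.\newline
(3) Counting parameters is not enough. By Besicovitch's construction there is a Borel function $\varphi$ such that the graphs of $t\mapsto\varphi(\theta)+\theta t$, $\theta\in[0,1]$, all lie in one plane null set. For uniform $\theta$ this is a solution of $dY=dh$ for which $h'(t)$ has a density, while $Y_t$ has a singular law for almost every $t$.
\end{remark}

We end with the question of smoothness. Condition \ref{CondN} is preserved by every absolutely continuous change of the probability measure, so it is not the place to look for smooth densities. When the signal has smoothly distributed coefficients, however, Section 3 gives them directly. In contrast with the quantitative non-determinism assumptions of \cite{HP, CHLT}, the terms of the following series may decay arbitrarily fast.

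\begin{theorem}\label{ThmSmooth}
Let $y_0\in\cO$, and let $\bx$ be a deterministic rough path. Let $h_1,h_2,\dots$ be Lipschitz paths started at $0$, such that $\sum_j\|h_j'\|_\infty<\infty$ and the $h'_j$ span a dense subspace of $L^1([0,1],\R^d)$. Let $h=\sum_j\theta_jh_j$, where the $\theta_j$ are independent with $C^\infty$ densities supported in $[-1,1]$. Then $U^h_{t\leftarrow0}(y_0)$ has a $C^\infty$ density for every $t\in(0,1]$.
\end{theorem}

\begin{proof}
Put $\Phi(g)=U^g_{t\leftarrow0}(y_0)$ for $g\in W^{1,1}$. By Section \ref{SecRDE}, all derivatives of $\Phi$ are bounded on bounded sets. The set $\mathcal K$ of all sums $\sum\theta_jh_j$ with $|\theta_j|\le1$ is compact in $W^{1,1}$. Fix $k$, and take $n,\nu,\kappa,B$ from Proposition \ref{PropModel} with $p=m=\sigma=1$.

Let $g\in\mathcal K$, and fix a small $\tau=\varepsilon^q\le t$. For $u\in\cP_n$ let $\iota u$ be the path which equals $\varepsilon u(\cdot/\tau)$ on $[0,\tau]$ and is constant afterwards. Proposition \ref{PropScale}, applied to $T_g\bx$, gives
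\begin{equation*}
\Phi(g+\iota u)=\Psi(\tilde\Sigma_1(u)),\qquad\Psi=U^g_{t\leftarrow\tau}\circ\exp(\tau V_0)\circ\Pi_{y_0}\circ\Delta_\varepsilon .
\end{equation*}
Here $\|\tilde\Sigma_1-\Sigma_1\|_{C^\nu(B)}\le\kappa/2$, and $\Psi$ is a submersion near the closure of $\tilde\Sigma_1(B)$.

Approximate $\iota$ by an injective linear map $\iota_g$ with values in the span of the $h_j$, and let $\tilde g$ lie in a small open ball $\mathcal U_g$ around $g$. Then $u\mapsto\Phi(\tilde g+\iota_gu)$ is $C^\nu$-close to $\Psi\circ\tilde\Sigma_1$. By \eqref{absorb} it equals $\Psi\circ\hat\Sigma$, with $\|\hat\Sigma-\Sigma_1\|_{C^\nu(B)}\le\kappa$. By Proposition \ref{PropModel} and integration over fibres, it maps $\chi\,du$, for $\chi\in C_c^\infty(B)$, to a density of $C^k$-norm at most $C_g\|\chi\|_{C^\nu}$. We take $\mathcal U_g$ so small that $\tilde g,\tilde g+\iota_gu\in\mathcal U_g$ implies $u\in\frac12B$.

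Cover $\mathcal K$ by finitely many $\mathcal U_g$. Choose $J$ such that the corresponding $\iota_g$ take values in the span of $h_1,\dots,h_J$, and lift them to linear maps into $\R^J$. Condition on $(\theta_j)_{j>J}$. By the Lebesgue number lemma, a fixed finite partition of unity splits the density of $(\theta_1,\dots,\theta_J)$ into smooth pieces, on each of which $h$ stays in a single $\mathcal U_g$. We integrate each piece first along the affine subspaces parallel to the lift of $\iota_g(\cP_n)$. On each of these the image measure has a density with uniformly bounded support and $C^k$-norm. So the characteristic function of $\Phi(h)$ is $O(|\xi|^{-k})$. Since $k$ was arbitrary, the density is smooth.
\end{proof}

\end{document}
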